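\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\glate}{G^{late}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{A Short Proof of the Two-Thirds Bound\\ for Matching in Random-Order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider maximum cardinality matching in the single-pass semi-streaming model, with the edges of an arbitrary $n$-vertex graph arriving in uniformly random order. Bernstein [ICALP 2020] proved that a deterministic algorithm with $O(n\log(n)\poly(1/\eps))$ space finds a $(2/3-\eps)$-approximate matching with high probability. That proof maintains a subgraph under insertions and deletions and bounds the number of changes with a potential function. It then invokes a separate approximation theorem for edge-degree constrained subgraphs of general graphs.

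We give a proof that needs none of these ingredients. The algorithm never deletes an edge. On a short prefix of the stream it keeps an edge if the degrees of its endpoints sum to less than a threshold that rises with time, and afterwards it applies one fixed test. The whole analysis takes about two pages, and the only theorem it quotes is the Tutte--Berge formula. A small addition reduces the space to $O(n/\eps^3)$ when the length of the stream is known.
\end{abstract}

\section{Introduction}

Maximum matching is a central problem of the \emph{semi-streaming} model \cite{FKMSZ05}, in which an algorithm reads the edges of an $n$-vertex graph once and has $O(n\,\polylog(n))$ memory. We measure memory in words of $O(\log n)$ bits. A greedy maximal matching is a $1/2$-approximation, and Assadi, Jiang and Xiang recently proved that no larger constant is achievable when an adversary orders the edges \cite{AJX26}.

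A \emph{uniformly random} order allows more. Konrad, Magniez and Mathieu first beat $1/2$ in this setting \cite{KMM12}, and their ratio was improved in \cite{Konrad18,GKMS19,FHMRR20}. Assadi et al.\ reached $2/3-\eps$ with $O(n^{1.5}\polylog(n))$ space \cite{ABBMS19}. Bernstein then obtained the same ratio in near-linear space \cite{Bernstein20}. Our result is a simpler proof of Bernstein's theorem.

\begin{theorem}[\cite{Bernstein20}]
\label{thm:main}
For every $0<\eps<1$ there is a deterministic single-pass algorithm that uses $O(n\log(n)\poly(\eps^{-1}))$ space and has the following guarantee. If the edges of any graph $G$, bipartite or not, arrive in uniformly random order, then with high probability the algorithm returns a $(2/3-\eps)$-approximate maximum matching of $G$.
\end{theorem}

Our proof gives space $O(n\log(n)\eps^{-1}+n\eps^{-3})$ and failure probability at most $n^{-5}$. Like the algorithm of \cite{Bernstein20}, ours is told the number of edges. Section~\ref{sec:remarks} shows how to remove either this assumption or the factor $\log(n)$.

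The original proof rests on the theorem that an \emph{edge-degree constrained subgraph} (EDCS) contains a $(2/3-\eps)$-approximate matching. This theorem is due to Bernstein and Stein \cite{BS15,BS16}, and its non-bipartite case takes real work. Assadi and Bernstein reduce that case to the bipartite one with the Lov\'asz Local Lemma \cite{AB19}. Behnezhad proves it from the Gallai--Edmonds decomposition and a classification of augmenting paths \cite{Behnezhad21}. The simplest complete proofs of Theorem~\ref{thm:main} that we know of combine \cite{Bernstein20} with one of these two papers. We simplify both halves, the streaming algorithm and the matching bound (see Table~\ref{table}).

\begin{table}[t]
\centering
\small
\begin{tabular}{lll}
\toprule
\textbf{Step} & \textbf{\cite{Bernstein20} with \cite{AB19} or \cite{Behnezhad21}} & \textbf{This paper}\\
\midrule
Building the subgraph & insertions and deletions & insertions only\\[3pt]
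Ending the first phase & stopping rule and potential function & time fixed in advance\\[3pt]
Bounding the matching & reduction to an auxiliary EDCS, & one direct count\\
 & then the EDCS theorem & \\[3pt]
Non-bipartite graphs & Local Lemma, or Gallai--Edmonds & the same count, using\\
 & with cases for augmenting paths & Tutte--Berge\\
\bottomrule
\end{tabular}
\caption{The ingredients of a complete proof of Theorem~\ref{thm:main}.}
\label{table}
\end{table}

\paragraph*{Related Work}
Ratios above $2/3$ are now known. Assadi and Behnezhad obtain $2/3+\eps_0$ for a small constant $\eps_0>0$, using Bernstein's first phase as a black box \cite{AB21}. Farhadi, Hajiaghayi and Mahdavi report a deterministic $0.71295$-approximation in the first version of \cite{FHM26}. Their current version gives a $(1-\eps)$-approximation for every fixed $\eps$, even in weighted graphs. The latter algorithm is randomized, its space bound contains an unspecified power of $\log(n)$, and its analysis is much longer than the one here. We make no attempt to improve the ratio.

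\paragraph*{Overview of Techniques}
We keep the two-phase plan of \cite{Bernstein20}. Phase I builds a sparse graph $H$ from a prefix of the stream, and Phase II stores the later edges whose endpoints have low degree in $H$. The test on the sum of the two degrees goes back to \cite{BS15}.

Our first change is to Phase I. Bernstein uses a fixed threshold, and deletes an edge whenever later insertions push its degree sum too high. We let the threshold rise through $1,2,\ldots,2k$, where $k=O(1/\eps)$, and give an edge more weight the earlier it is inserted. Each edge's weight can then be split between its endpoints so that no vertex pays more than about $k^2/2$ in total. On the other hand, all but $O(k^3n)$ of the later edges touch weight at least $2k^2$. This factor of four is what yields the ratio $2/3$.

Our second change is to the matching bound. As in the bipartite proof of \cite{AB19}, we count the edges of $H$ that touch the missing edges of an optimal matching. The closest earlier argument is that of Behnezhad \cite{Behnezhad21}. It already singles out one vertex in each odd component, makes two neighborhood counts, and bounds the edges from one vertex into its own component by the size of the component. There, the distinguished vertices come from a maximum matching of the \emph{subgraph}. We choose them according to the optimal matching of the \emph{input}, and the analysis of augmenting paths is then no longer needed.

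\section{Notation and Preliminaries}

All graphs are simple and share one vertex set $V$ of size $n\geq2$. We identify a graph $K$ with its edge set, and write $\deg_K(v)$ for the degree of $v$ and $\mu(K)$ for the size of a maximum matching. The input $G$ has $m$ edges, which arrive in a uniformly random order $e_1,\ldots,e_m$. Logarithms are to base $2$.

\paragraph*{The early and late edges}
As in \cite{Bernstein20}, we store sparse inputs in full, and otherwise compete only with the matching left after a short prefix. Set $k=\lceil 6/\eps\rceil\geq7$. If $m<2k^2+2kn\log(n)$, the algorithm stores $G$ and solves the problem exactly. Otherwise
\begin{equation}
\label{eq:assume}
m\geq 2k^2\qquad\text{and}\qquad \mu(G)\geq k\log(n),
\end{equation}
because the endpoints of a maximum matching cover all edges and so $m\leq 2n\mu(G)$. We assume \eqref{eq:assume} from now on.

\begin{definition}
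\label{dfn:late}
Fix an integer $\alpha$ with $\frac{m}{4k^2}\leq\alpha\leq\frac{m}{2k^2}$, for instance $\lfloor\frac{m}{2k^2}\rfloor$. The first $2k\alpha$ edges of the stream are \emph{early}. The others are \emph{late}, and they form the graph $\glate$.
\end{definition}

\begin{lemma}
\label{lem:late}
With probability at least $1-n^{-6}$ we have $\mu(\glate)\geq(1-6/k)\,\mu(G)$.
\end{lemma}

\begin{proof}
Fix a matching of size $\mu=\mu(G)$, and let $j=\lceil 6\mu/k\rceil\geq6\log(n)$. At most $m/k$ edges are early, so any $j$ given edges are all early with probability at most $k^{-j}$. Hence the matching has $j$ or more early edges with probability at most $\binom{\mu}{j}k^{-j}\leq\big(\frac{e\mu}{jk}\big)^j\leq2^{-j}\leq n^{-6}$.
\end{proof}

\paragraph*{The Tutte--Berge formula}
We use one classical fact about matchings.

\begin{theorem}[Tutte--Berge \cite{Tutte47,Berge58}]
\label{thm:tb}
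For every graph $K$ on $V$ there is a set $S\subseteq V$ such that $K-S$ has exactly $n-2\mu(K)+|S|$ connected components with an odd number of vertices.
\end{theorem}

\section{Our Weighted Subgraph}

Let $H$ be a graph with edge weights $w(u,v)=w(v,u)$, and put $w(u,v)=0$ when $(u,v)\notin H$. For sets $A,B\subseteq V$, which may overlap, and for $v\in V$, write
\[
w(A,B)=\sum_{a\in A}\sum_{b\in B}w(a,b)\qquad\text{and}\qquad w(v)=w(\{v\},V).
\]

\begin{definition}
\label{dfn:light}
The weighted graph $H$ is \emph{light} if all its weights lie in $[0,2k]$ and
\begin{equation}
\label{eq:light}
w(A,B)\leq\frac{k(k+1)}{2}\,\big(|A|+|B|\big)\qquad\text{for all }A,B\subseteq V.
\end{equation}
A pair $(u,v)$ is \emph{underfull} if $w(u)+w(v)<k(2k+1)$.
\end{definition}

The term ``underfull'' is borrowed from \cite{Bernstein20}. The next lemma replaces both the EDCS theorem and the reduction to it.

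\begin{lemma}
\label{lem:matching}
Let $H$ be light, let $G'$ be any graph on $V$, and let $X$ be the set of underfull edges of $G'$. Then $\mu(H\cup X)\geq(2/3-2/k)\,\mu(G')$.
\end{lemma}

\begin{proof}
Let $K=H\cup X$ and $\nu=\mu(K)$, and take the set $S$ that Theorem~\ref{thm:tb} gives for $K$. Let $M$ be a maximum matching of $G'$. By parity, each odd component of $K-S$ has a vertex that $M$ does not match inside that component. Choose one such vertex from each odd component to form a set $L$, and let $R=V\setminus(S\cup L)$. Then
\[
|L|=n-2\nu+|S|,\qquad\text{or equivalently}\qquad 2|S|+|R|=2\nu .
\]

Let $P$ be the set of vertices of $L$ that $M$ matches to a vertex outside $S$. Let $Q$ be the set of their partners, which may intersect $P$, and let $p=|P|=|Q|$. At most $n-2|M|$ vertices of $L$ are unmatched by $M$, and at most $|S|$ are matched into $S$. Hence
\begin{equation}
\label{eq:p}
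p\geq|L|-(n-2|M|)-|S|=2|M|-2\nu .
\end{equation}

We now bound $p$ from above. By the choice of $L$, each $u\in P$ and its partner lie in different components of $K-S$. The edge of $M$ between them is therefore not in $K$, so it is not underfull. Sum over $u\in P$, and then use $P\subseteq L$ and $Q\subseteq V\setminus S$:
\[
k(2k+1)\,p\;\leq\;w(P,V)+w(Q,V)\;\leq\;w(P,S)+w(Q,S\cup R)+2\,w(L,V\setminus S).
\]
By \eqref{eq:light}, the first two terms on the right add up to at most
\[
\frac{k(k+1)}{2}\,\big(2p+2|S|+|R|\big)=k(k+1)(p+\nu).
\]
For the third term, note that an edge of $H$ from $L$ to $V\setminus S$ stays inside a component of $K-S$. A component has at most one vertex of $L$, so these edges end at distinct vertices of $R$. Thus $w(L,V\setminus S)\leq2k|R|\leq4k\nu$.

Substituting and dividing by $k$ gives $(2k+1)p\leq(k+1)(p+\nu)+8\nu$, that is, $p\leq(1+9/k)\nu$. With \eqref{eq:p} we get $2|M|\leq3(1+3/k)\nu$, and so $\nu\geq\frac23(1-3/k)|M|$.
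\end{proof}

\section{The Algorithm}

\subsection{The Two Phases}

Phase I reads the early edges and Phase II reads the late ones. We first state what Phase I achieves and deduce the theorem.

\begin{lemma}
\label{lem:phase1}
Phase I is deterministic, uses $O(kn)$ space, and builds a weighted subgraph $H$ of $G$ such that:
\begin{enumerate}
\item\label{prop:light} $H$ is light and has at most $kn$ edges.
\item\label{prop:few} With probability at least $1-e^{-kn}$, fewer than $16k^3n$ late edges are underfull.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Phase II adds each underfull late edge to a set $X$, unless $X$ already has $16k^3n$ edges. The output is a maximum matching of $H\cup X$. The two phases use $O(k^3n)$ space on every ordering. Together with the case in which $G$ is stored in full, the space is $O(kn\log(n)+k^3n)$.

The events of Lemmas~\ref{lem:late} and~\ref{lem:phase1} both hold except with probability $n^{-6}+e^{-kn}\leq n^{-5}$. When they do, $X$ is the set of all underfull edges of $\glate$, and Lemma~\ref{lem:matching} gives
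\[
\mu(H\cup X)\geq\Big(\frac23-\frac2k\Big)\Big(1-\frac6k\Big)\mu(G)\geq\Big(\frac23-\frac6k\Big)\mu(G)\geq\Big(\frac23-\eps\Big)\mu(G).\qedhere
\]
\end{proof}

\subsection{Description of Phase I}

The early edges are divided into $2k$ consecutive \emph{epochs} of $\alpha$ edges each, and the threshold in epoch $t$ is $t$. Here is the complete algorithm, with $H$ and $X$ initially empty and $\deg_H$ denoting the current degree.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Phase I.} For $t=1,\ldots,2k$, and for each edge $(u,v)$ of epoch $t$:

\hspace*{2em}if $\deg_H(u)+\deg_H(v)<t$, insert $(u,v)$ into $H$ with weight $2k+1-t$.

\medskip
\textbf{Phase II.} For each late edge $(u,v)$:

\hspace*{2em}if $w(u)+w(v)<k(2k+1)$ and $|X|<16k^3n$, insert $(u,v)$ into $X$.

\medskip
\textbf{Output} a maximum cardinality matching of $H\cup X$.
\end{minipage}}
\end{center}

\subsection{Analysis}

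Property~\ref{prop:light} holds for every ordering. Property~\ref{prop:few} is a form of the familiar principle that a greedy rule run on a random sample leaves few eligible edges behind (see, e.g., \cite{LMSV11,Konrad18}). If many were left, Phase I would have inserted more edges than $H$ can hold.

\begin{proof}[Proof of Lemma~\ref{lem:phase1}]
\emph{Property~\ref{prop:light}.} No edge is inserted at a vertex of degree $2k$, so $|H|\leq kn$ and the space is $O(kn)$. All weights lie in $[1,2k]$. For an edge $f\in H$ with endpoint $v$, let $r_v(f)$ be the degree of $v$ just before $f$ was inserted. If $f=(a,b)$ was inserted in epoch $t$, then $r_a(f)+r_b(f)\leq t-1$, and so
\[
w(a,b)=2k+1-t\leq\big(k-r_a(f)\big)+\big(k-r_b(f)\big).
\]
Sum this over all pairs $(a,b)\in A\times B$ that are adjacent in $H$, grouping the first terms by $a$ and the second terms by $b$. For a fixed vertex $v$, the numbers $r_v(f)$ are distinct nonnegative integers. Each of the $|A|+|B|$ groups therefore sums to at most $k+(k-1)+\cdots+1$, which proves \eqref{eq:light}.

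\medskip
\emph{Property~\ref{prop:few}.} Let $U$ be the number of underfull late edges. Let $H_t$ be the graph $H$ at the end of epoch $t$, and let $x_t$ be the number of late edges $(u,v)$ with $\deg_{H_t}(u)+\deg_{H_t}(v)<t$. The weight of an edge is the number of graphs $H_t$ that contain it, so $w(v)=\sum_{t=1}^{2k}\deg_{H_t}(v)$. Since $k(2k+1)=\sum_{t=1}^{2k}t$, every underfull late edge is counted by some $x_t$. Thus $U\leq\sum_tx_t$.

For $i\leq2k\alpha$, let $Y_i$ be the indicator that $e_i$ is inserted, and let $q_i=\Pr[Y_i=1\mid e_1,\ldots,e_{i-1}]$. Because the order is uniform, $q_i$ is the fraction of the unseen edges that would pass the test at step $i$. Suppose step $i$ lies in epoch $t$. The edges counted by $x_t$ are still unseen, and all of them would pass, since the current graph is contained in $H_t$. So on every ordering $q_i\geq x_t/m$, and
\[
\sum_iq_i\;\geq\;\frac{\alpha}{m}\sum_tx_t\;\geq\;\frac{U}{4k^2},\qquad\text{while}\qquad\sum_iY_i=|H|\leq kn .
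\]

A standard exponential moment compares the two sums. Let $Z=\prod_i2^{-Y_i}e^{q_i/2}$. Given $e_1,\ldots,e_{i-1}$, the first $i-1$ factors are determined, and the $i$th has expectation $(1-q_i/2)e^{q_i/2}\leq1$. Hence $\ex[Z]\leq1$. If $U\geq16k^3n$, then $Z\geq2^{-kn}e^{2kn}\geq e^{kn}$. By Markov's inequality, this has probability at most $e^{-kn}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Remarks}
\label{sec:remarks}

\paragraph*{Unknown stream length}
The two phases depend on $m$ only through $\alpha$, and under \eqref{eq:assume} some power of two satisfies Definition~\ref{dfn:late}. So run one copy for each power of two $\alpha\leq n^2$, also store the first $\lceil 2k^2+2kn\log(n)\rceil$ edges, and return a maximum matching of all stored edges. This proves Theorem~\ref{thm:main} without knowledge of $m$, in $O(n\log(n)\eps^{-3})$ space.

\paragraph*{Removing the logarithm}
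When $m$ is known, $O(n\eps^{-3})$ space suffices. Store $G$ only if $m<2k^2$. Otherwise run the two phases, whose analysis applies whenever $\mu(G)\geq\tau:=\lceil k\log(n)\rceil$. In parallel, build a graph $F$ by keeping each edge whose endpoints both have current $F$-degree below $2\tau$, and abandon $F$ if it exceeds $4\tau^2=O(k^2n)$ edges. Return a maximum matching of all stored edges.

Suppose $\mu(G)<\tau$. Then fewer than $2\tau$ vertices cover $G$, so $F$ is not abandoned. Take a maximum matching of $G$ with as many edges in $F$ as possible. If one of its edges were outside $F$, an endpoint $u$ of that edge would have $2\tau$ neighbors in $F$. One such neighbor $z$ avoids all the other matching edges, and swapping in $(u,z)$ contradicts the choice of the matching. Hence $\mu(F)=\mu(G)$.

\paragraph*{The EDCS bound}
Lemma~\ref{lem:matching} also gives a short proof of the bound of \cite{Behnezhad21} for an EDCS with parameters $2k+2$ and $2k+1$. This is a subgraph $H\subseteq G$ in which $\deg_H(u)+\deg_H(v)$ is at most $2k+2$ on the edges of $H$ and at least $2k+1$ on the edges of $G\setminus H$. Each edge $(a,b)\in H$ satisfies $1/\deg_H(a)+1/\deg_H(b)\geq2/(k+1)$. Summing over the adjacent pairs in $A\times B$ shows that there are at most $(k+1)(|A|+|B|)/2$ of them. So the constant weight $k$ makes $H$ light, and no edge of $G\setminus H$ is underfull. Thus $\mu(H)\geq(2/3-2/k)\mu(G)$.

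\section{Open Problems}

The algorithm suggests an even simpler one with a single phase: keep the $i$th edge $(u,v)$ exactly when $\deg_H(u)+\deg_H(v)<2ki/m$. This rule stores at most $kn$ edges on every ordering. Does its approximation ratio on random-order streams approach $2/3$, or more, as $k$ grows? Our proof does not apply, because each edge is now tested against only one threshold.

It would also be interesting to know whether rising thresholds lead to a comparably short proof of a ratio above $2/3$, as achieved in \cite{AB21,FHM26}.

\end{document}
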